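\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Transcendence of series of modified characters]
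{Transcendence of series attached to modified Dirichlet characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coons conjectured that $\sum_{n\ge1}f(n)2^{-n}$ is transcendental for every
non-constant completely multiplicative function $f$ with values $\pm1$. This is
known when $f$ is automatic, which allows one exceptional prime. We prove the
conjecture for every $f$ that agrees with a Dirichlet character at all but
finitely many primes. Moreover, all the resulting numbers are algebraically
independent, and $2$ may be replaced by any Pisot or Salem number. The proof also
applies to Lambert series over smooth numbers. For example:
\begin{itemize}
\item $\sum_{n\ge1}(-1)^{v_2(n)+v_3(n)}2^{-n}$ is transcendental;
\item $\sum_{i,j\ge0}1/(2^{2^i3^j}-1)$ is transcendental, and so is each of its
infinite subseries;
\item $\sum_{i,j\ge0}1/F_{3^i5^j}$ is transcendental, where $F_n$ is the $n$th
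Fibonacci number.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{Section:Intro}

Write $\N=\{1,2,3,\ldots\}$. A function $f\colon\N\to\mathbb{C}$ is
\textit{completely multiplicative} if $f(1)=1$ and $f(kn)=f(k)f(n)$ for all
$k,n\in\N$. Borwein and Coons \cite{BC09} proved that if such a function takes
the values $\pm1$ and is not constant, then $\sum_{n\ge1}f(n)z^n$ is a
transcendental function. Bell, Bruin, and Coons \cite{BBC} later determined all
multiplicative functions with an algebraic generating series. Much less is known
about the values of these series. Coons \cite[Conjecture~1.10]{Coons} proposed
the following.

\begin{conjecture}\label{Conjecture:Coons}
If $f\colon\N\to\{-1,1\}$ is completely multiplicative and not constant, then
$\sum_{n\ge1}f(n)2^{-n}$ is transcendental.
\end{conjecture}

The classical examples come from finite automata. Suppose that, on the integers
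coprime to a prime $p$, the function $f$ equals a character whose modulus is a
power of $p$. Then $f$ is $p$-automatic, and its generating series satisfies a
functional equation under $z\mapsto z^p$. Borwein and Coons \cite{BC08} treated
functions of this kind by Mahler's method \cite{Mahler}; see also \cite{BCC}. All
automatic cases follow from a theorem of Adamczewski and Bugeaud \cite{AB}.

\begin{theorem}\label{Theorem:AB}
An irrational number whose expansion in an integer base is automatic is
transcendental.
\end{theorem}

Mahler's method also proves algebraic independence, even for series attached to
different primes; see Nishioka \cite{Nishioka} and Adamczewski and Faverjon
\cite{AF}. Each series must, however, satisfy a Mahler equation of its own.
Konieczny, Lema\'nczyk, and M\"uller \cite{KLM} showed that an automatic
multiplicative function is eventually periodic, apart from its dependence on the
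valuation $v_p(n)$ at a single prime $p$. Thus Theorem~\ref{Theorem:AB} does not
apply to a function as simple as $(-1)^{v_2(n)+v_3(n)}$. This leaves the
following part of Conjecture~\ref{Conjecture:Coons}, which to our knowledge has
been open already for two primes.

\begin{question}\label{Question:finite}
Does Conjecture~\ref{Conjecture:Coons} hold if $f(p)=-1$ for only finitely many
primes $p$? More generally, does it hold if $f$ agrees with a Dirichlet character
at all but finitely many primes?
\end{question}

We answer both questions affirmatively, in a stronger form. By a \textit{modified
character} we mean a completely multiplicative function $f$ whose values are
non-zero algebraic integers, and for which there is a Dirichlet character $\chi$
with $f(p)=\chi(p)$ for all but finitely many primes $p$. Let $\cF$ be the set of
all modified characters other than the constant function $1$.

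A real algebraic integer $\beta>1$ is a \textit{Pisot or Salem number} if its
other conjugates all have absolute value at most $1$. Every integer $b\ge2$ and
the golden ratio are examples. For a sequence $a\colon\N\to\mathbb{C}$ of at most
polynomial growth, put
\[
\xi_\beta(a)=\sum_{n\ge1}a(n)\beta^{-n}.
\]

\begin{theorem}\label{Theorem:Main}
Let $\beta$ be a Pisot or Salem number. Then the numbers $\xi_\beta(f)$
$(f\in\cF)$ are algebraically independent over $\Q$.
\end{theorem}

\begin{corollary}
Conjecture~\ref{Conjecture:Coons} is true for every $f$ that agrees with a
Dirichlet character at all but finitely many primes.
\end{corollary}

We do not prove Conjecture~\ref{Conjecture:Coons} in full. The finiteness of the
set of exceptional primes is essential to our argument, which says nothing about
the Liouville function.

For $m\ge2$, let $\cS_m$ be the set of positive integers all of whose prime
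factors divide $m$. Our method also applies to Lambert series over subsets of
$\cS_m$. Erd\H{o}s and Graham \cite{EG} asked about the irrationality of
subseries of $\sum1/(2^n-1)$ and of $\sum1/F_n$, where $F_n$ is the $n$th
Fibonacci number. Mahler's method covers the sums over the powers of one prime.
When $m$ has two distinct prime factors, the ratio of consecutive elements of
$\cS_m$ tends to $1$, and we know of no earlier transcendence result for the sum
of $1/(2^s-1)$ over $\cS_m$.

\begin{theorem}\label{Theorem:Examples}
Let $\beta$ be a Pisot or Salem number, and let $m\ge2$.
\begin{enumerate}\renewcommand{\theenumi}{\Alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\item\label{ExA} For every infinite set $A\subseteq\cS_m$, the number
$\sum_{s\in A}1/(\beta^s-1)$ is transcendental.
\item\label{ExB} For every infinite set $A\subseteq\cS_m$ of odd integers, the
number $\sum_{s\in A}1/F_s$ is transcendental.
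\item\label{ExC} The numbers $\sum_{s\in\cS_d}s^k/(\beta^s-1)$, where $d\ge2$ is
squarefree and $k\ge0$ is an integer, are algebraically independent over $\Q$.
\end{enumerate}
\end{theorem}

\begin{notation}
For a non-zero integer $n$, let $[n]_m$ be the largest element of $\cS_m$ that
divides $n$. The height $H(B)$ of a polynomial $B$ is the largest absolute value
of its coefficients, and its degree is the total degree. For a power series $F$,
we write $F=O(z^N)$ if $z^N$ divides $F$. The relation $x\ll y$ means that
$|x|\le Cy$ for a constant $C$.
\end{notation}

\section{Admissible sequences and Proofs of Theorems~\ref{Theorem:Main} and
\ref{Theorem:Examples}}\label{Section:Admissible}

This section introduces one class of sequences that accounts for all the series
above. Let $m\ge2$ be an integer. We call $a\colon\N\to\Z$
\textit{$m$-admissible} if
\begin{enumerate}\renewcommand{\theenumi}{T\arabic{enumi}}
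\renewcommand{\labelenumi}{(\theenumi)}
\item\label{T1} there is $C\ge1$ such that $|a(n)|\le Cn^C$ for all $n\in\N$;
\item\label{T2} $a(n')=a(n)$ for all $n,n'\in\N$ with
$n'\equiv n\pmod{m[n]_m}$.
\end{enumerate}
Since $n/[n]_m$ is coprime to $m$, we have
\begin{equation}\label{eq:samepart}
n'\equiv n\pmod{m[n]_m}\quad\Longrightarrow\quad[n']_m=[n]_m
\end{equation}
for all non-zero integers $n,n'$. In particular, \eqref{T2} holds whenever $a(n)$
depends only on $[n]_m$. An $m$-admissible sequence is $m'$-admissible for every
multiple $m'$ of $m$.

\subsection{Transcendence}

If $a$ is periodic, then $\xi_\beta(a)\in\Q(\beta)$. This is the only way in which
an admissible sequence can give an algebraic number.

\begin{theorem}\label{Theorem:Transcendence}
Let $\beta$ be a Pisot or Salem number, and let $a$ be an $m$-admissible sequence
that is not periodic. Then $\xi_\beta(a)$ is transcendental.
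\end{theorem}

The proof is given in Section~\ref{Section:Final}.

\begin{proof}[Proof of \eqref{ExA} in Theorem~\ref{Theorem:Examples}]
The sum equals $\xi_\beta(a)$ with $a(n)=\#\{s\in A\colon s\mid n\}$. We have
$a(n)\le n$, and $a(n)$ depends only on $[n]_m$, so $a$ is $m$-admissible. If $n$
is a product of $k$ distinct elements of $A$, then $a(n)\ge k$. Hence $a$ is
unbounded and therefore not periodic. Theorem~\ref{Theorem:Transcendence}
applies.
\end{proof}

\begin{proof}[Proof of \eqref{ExB} in Theorem~\ref{Theorem:Examples}]
We may assume that $4\mid m$. Let $\varphi=(1+\sqrt5)/2$, and let $\chi$ be the
non-principal character modulo $4$. For odd $s$ we have
\[
\frac1{F_s}=\frac{\sqrt5}{\varphi^s+\varphi^{-s}}
=\sqrt5\sum_{k\ge1}\chi(k)\varphi^{-sk}.
\]
The sum in question is thus $\sqrt5\,\xi_\varphi(a)$, where
$a(n)=\sum_{s\in A,\,s\mid n}\chi(n/s)$. By \eqref{eq:samepart} and $4\mid m$,
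this sequence is $m$-admissible.

Suppose that $a$ has a period $q$, which we may take divisible by $4$. For odd
$n$ put
\[
b(n)=\chi(n)a(n)=\sum_{s\in A,\,s\mid n}\chi(s).
\]
Then $b(n)$ depends only on $n$ modulo $q$. Let $p$ be an odd prime, and choose a
prime $u>m$ with $u\equiv p$ modulo $q/p^{v_p(q)}$. If $n$ is odd and
$v_p(n)\ge v_p(q)$, then $pn\equiv un\pmod q$, and so $b(pn)=b(un)=b(n)$. Since
$A$ is infinite, some $s\in A$ and some odd prime $p$ satisfy $v_p(s)>v_p(q)$.
M\"obius inversion gives
\[
\chi(s)=\sum_{e\mid s}\mu(e)\,b\Bigl(\frac se\Bigr)
=\sum_{e\mid s,\ p\nmid e}\mu(e)
\Bigl(b\Bigl(\frac se\Bigr)-b\Bigl(\frac s{pe}\Bigr)\Bigr)=0,
\]
which is impossible for odd $s$. Hence $a$ is not periodic, and
Theorem~\ref{Theorem:Transcendence} applies.
\end{proof}

\subsection{Algebraic independence}

\begin{theorem}\label{Theorem:Independence}
Let $\beta$ be a Pisot or Salem number, and let $a_1,\ldots,a_r$ be
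$m$-admissible sequences. Suppose that
\begin{enumerate}\setcounter{enumi}{2}
\renewcommand{\theenumi}{T\arabic{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\item\label{T3} there is $J\in\N$ such that, for every sufficiently large
$t\in\N$, no non-trivial $\Q$-linear combination of $a_1,\ldots,a_r$ is constant
on $\{n\in\N\colon m^t\mid n,\ n\le m^{Jt}\}$.
\end{enumerate}
Then $\xi_\beta(a_1),\ldots,\xi_\beta(a_r)$ are algebraically independent over
$\Q$. More precisely, for every $D\in\N$ there is $c>0$ such that
\[
|B(\xi_\beta(a_1),\ldots,\xi_\beta(a_r))|
\ge\exp\bigl(-(2+\log H(B))^c\bigr)
\]
for all non-zero $B\in\Z[X_1,\ldots,X_r]$ of degree at most $D$.
\end{theorem}

This theorem is also proved in Section~\ref{Section:Final}.

\begin{proof}[Proof of Theorem~\ref{Theorem:Main}]
Let $\cF_0$ be a finite subset of $\cF$. The values of its members lie in a
finite Galois extension $K$ of $\Q$. Galois conjugates of members of $\cF$ belong
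to $\cF$, so we may enlarge $\cF_0$ and assume that it is stable under
$\mathrm{Gal}(K/\Q)$. Choose $m\ge2$ divisible by the moduli of all the
characters involved and by all the exceptional primes. If $f\in\cF_0$ is a
modification of $\chi$, then
\[
f(n)=f([n]_m)\,\chi(n/[n]_m)\qquad(n\in\N).
\]
Hence $f$ satisfies \eqref{T1} and \eqref{T2}. It follows that
$n\mapsto\Tr_{K/\Q}(\gamma f(n))$ is $m$-admissible for every algebraic integer
$\gamma\in K$.

Distinct completely multiplicative functions are linearly independent over
$\mathbb{C}$, by Dedekind's lemma. So the $K$-span $V$ of $\cF_0$ has dimension
$r=\#\cF_0$. The trace sequences above lie in $V$. They span it, because the
matrix of conjugates of an integral basis of $K$ is invertible. Choose a basis
$a_1,\ldots,a_r$ of $V$ among them.

Let us check \eqref{T3} with $J=2$. By Dedekind's lemma again, there is $k_0$
such that the members of $\cF_0\cup\{1\}$ are linearly independent as functions
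on $\{1,\ldots,k_0\}$. Let $m^t\ge k_0$, and suppose that
$\sum_{f\in\cF_0}\lambda_ff$ is constant on the multiples of $m^t$ up to
$m^{2t}$. Then $\sum_f\lambda_ff(m)^tf(k)$ is constant for $1\le k\le k_0$.
Since $f(m)\ne0$, all $\lambda_f$ vanish.

By Theorem~\ref{Theorem:Independence}, the numbers $\xi_\beta(a_j)$ are
algebraically independent over $\Q$, and hence over $K$. The numbers
$\xi_\beta(f)$ $(f\in\cF_0)$ are obtained from them by an invertible $K$-linear
substitution. So they are algebraically independent as well.
\end{proof}

\begin{proof}[Proof of \eqref{ExC} in Theorem~\ref{Theorem:Examples}]
The numbers in question are $\xi_\beta(a_{d,k})$, where
\[
a_{d,k}(n)=\sum_{s\in\cS_d,\,s\mid n}s^k
=\prod_{p\mid d}\bigl(1+p^k+\cdots+p^{kv_p(n)}\bigr).
\]
Take finitely many pairs $(d,k)$, and let $m$ be the least common multiple of the
integers $d$. Each $a_{d,k}$ is $m$-admissible. Suppose that a non-trivial
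combination $a=\sum\lambda_{d,k}a_{d,k}$ is constant on the multiples of $m^t$ up
to $m^{2t}$. Fix the largest $d$ for which some $\lambda_{d,k}$ is non-zero. For
$i\ge1$, the sum $\sum_{e\mid d}\mu(e)a_{d',k}(m^i/e)$ equals $0$ if
$d\nmid d'$, and equals $d^{ik}$ if $d'=d$. Therefore
\[
0=\sum_{e\mid d}\mu(e)\,a(m^i/e)=\sum_k\lambda_{d,k}\,d^{ik}
\qquad(t<i\le2t).
\]
Thus a non-zero polynomial of bounded degree has $t$ distinct roots, which is
impossible for large $t$. Hence \eqref{T3} holds with $J=2$, and
Theorem~\ref{Theorem:Independence} applies.
\end{proof}

\section{A general result}\label{Section:General}

Theorems~\ref{Theorem:Transcendence} and \ref{Theorem:Independence} both follow
from one proposition. From now on, fix a Pisot or Salem number $\beta$ and
$m$-admissible sequences $a_1,\ldots,a_r$. Write $X=(X_1,\ldots,X_r)$, and put
\[
f_j(z)=\sum_{n\ge1}a_j(n)z^n,\qquad\xi_j=f_j(1/\beta),\qquad
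\bxi=(\xi_1,\ldots,\xi_r).
\]
For $D\in\N$ we consider the following condition $(\mathrm{L}_D)$: there is
$c\in\N$ such that
\begin{equation}\label{eq:LD}
|B(\bxi)|\ge\exp(-y^c)
\end{equation}
for all $y\ge2$ and all non-zero $B\in\Z[X]$ with $\deg B<D$ and
$\log H(B)\le y$. Note that $(\mathrm{L}_1)$ always holds.

To each $B\in\Z[X]$ of degree $D\ge1$ we attach a non-zero vector
$\lambda(B)\in\Z^r$. Let $B^*$ be the homogeneous part of $B$ of degree $D$. Take
the lexicographically first monomial that occurs in at least one of the
polynomials $\partial B^*/\partial X_j$, and let $\lambda_j(B)$ be its
coefficient in $\partial B^*/\partial X_j$. We set
\[
f_B=\sum_{j=1}^r\lambda_j(B)f_j,\qquad G_w=m^{w+1}\quad(w\in\N).
\]

\begin{proposition}\label{Proposition:General}
Let $D\in\N$, and assume $(\mathrm{L}_D)$. Then there are $\Lambda,w_0\in\N$ with
the following property. Let $w\ge w_0$, and let $B\in\Z[X]$ have degree $D$ and
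satisfy
\begin{equation}\label{eq:hypothesis}
\log H(B)\le G_w,\qquad|B(\bxi)|\le\beta^{-G_w^{\Lambda+4}}.
\end{equation}
Then there are $R_w,T_w\in\Z[z]$ such that
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\item\label{G:i} $R_w$ is a product of binomials $1-z^q$ with $q\in\N$\textup{;}
\item\label{G:ii} $R_w$ and $T_w$ have degree at most
$2G_w^{\Lambda+2}$\textup{;}
\item\label{G:iii} $R_wf_B-T_w=O(z^{G_w^{\Lambda+3}})$.
\end{enumerate}
\end{proposition}

The proof cuts a series at a long gap and shows that the part before the gap
vanishes. This is a classical device for sparse series. It appears in work of
Erd\H{o}s \cite{Erdos}, Knight \cite{Knight}, and Bailey, Borwein, Crandall, and
Pomerance \cite{BBCP}. Kaneko \cite{Kaneko} developed it for algebraic
independence in Pisot and Salem bases; see \cite{KOT} for a recent extension.

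Our series need not have any zero coefficients, so the gaps must first be
created. Although the number of $s\in\cS_m$ up to $G_w^\Lambda$ is unbounded,
each such $s$ divides one of a bounded number of slightly larger integers $q$.
We multiply by the corresponding binomials $1-z^q$. This turns the part of $f_j$
on which $[n]_m$ is large into a sparse series. A theorem of Evertse then shows
that the exponents in products of these sparse series are far apart.

Section~\ref{Section:Lemmas} collects the tools that we need.
Proposition~\ref{Proposition:General} is proved in Section~\ref{Section:Proof},
and Theorems~\ref{Theorem:Transcendence} and \ref{Theorem:Independence} are
deduced from it in Section~\ref{Section:Final}.

\section{Auxiliary results}\label{Section:Lemmas}

\subsection{Results from Diophantine approximation}

Our only deep input is the following consequence of the $p$-adic Subspace
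Theorem.

\begin{theorem}[Evertse]\label{Theorem:Evertse}
Let $m\ge2$, $\nu\in\N$, and $\epsilon>0$. There is $\gamma>0$ such that
\[
|x_1+\cdots+x_\nu|\,\prod_{i=1}^\nu\frac{|x_i|}{[x_i]_m}
\ge\gamma\max_{1\le i\le\nu}|x_i|^{1-\epsilon}
\]
for all integers $x_1,\ldots,x_\nu$ of which no non-empty subsum is zero.
\end{theorem}

\begin{proof}
This is \cite[Theorem~2]{Evertse} over $\Q$, where $S$ consists of the infinite
place and the primes dividing $m$, and $T$ consists of the infinite place. The
case $\nu=1$ is trivial.
\end{proof}

\begin{lemma}\label{Lemma:Norm}
Let $\delta=[\Q(\beta):\Q]$. Let $U\in\Z[z]$ have degree at most $n$, and suppose
that the absolute values of its coefficients have sum at most $Y$. If
$U(1/\beta)\ne0$, then
\[
|U(1/\beta)|\ge Y^{1-\delta}\beta^{-n}.
\]
\end{lemma}

\begin{proof}
The number $\beta^nU(1/\beta)$ is a non-zero algebraic integer of $\Q(\beta)$, so
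its norm has absolute value at least $1$. The other $\delta-1$ embeddings of
$\Q(\beta)$ send $\beta$ into the closed unit disc. They therefore send
$\beta^nU(1/\beta)$ to numbers of absolute value at most $Y$.
\end{proof}

\subsection{Lemmas for admissible sequences}

In the next two lemmas, $a$ is an $m$-admissible sequence and
$F(z)=\sum_{n\ge1}a(n)z^n$.

\begin{lemma}\label{Lemma:Periodic}
If $RF$ is a polynomial for some product $R$ of binomials $1-z^q$, then $a$ is
periodic.
\end{lemma}

\begin{proof}
The rational function $F$ has poles only at roots of unity. So there are $q\in\N$
and polynomials $P_i$ $(i\in\Z/q\Z)$ such that $a(n)=P_{n\bmod q}(n)$ for all
large $n$. Fix any $n\in\N$. By \eqref{T2}, we have $a(n+kqm[n]_m)=a(n)$ for all
$k\ge0$. Hence $P_{n\bmod q}$ is the constant $a(n)$, and so $a(n)$ depends only
on $n$ modulo $q$.
\end{proof}

\begin{lemma}\label{Lemma:Constant}
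Let $R,T\in\Z[z]$ have degree at most $Y\in\N$, with $R(0)=1$ and
$RF-T=O(z^N)$. If $2^{t-1}\ge Y$, then $a$ is constant on
$\{n\in\N\colon m^t\mid n,\ n<N\}$.
\end{lemma}

\begin{proof}
Write $R=1+\sum_{i=1}^Y\rho_iz^i$, and let $n<N$ be a positive multiple of $m^t$.
Since $n\ge2^t>Y$, we have
\[
a(n)=-\sum_{i=1}^Y\rho_i\,a(n-i).
\]
Let $1\le i\le Y$. Every prime divides $i$ at most $t-1$ times, so
$m[i]_m\mid m^t$. By \eqref{eq:samepart}, this gives $[m^t-i]_m=[i]_m$. Since
$n-i\equiv m^t-i\pmod{m[i]_m}$, condition \eqref{T2} gives $a(n-i)=a(m^t-i)$.
Thus $a(n)$ does not depend on $n$.
\end{proof}

\subsection{A lemma on rational approximants}

We also use the standard uniqueness argument for Pad\'e approximants.

\begin{lemma}\label{Lemma:Chain}
Let $F\in\Z[[z]]$, $\Lambda\in\N$, and $w\le w'$, where
$G_w>2(1+m^{\Lambda+2})$. Suppose that for each integer $v\in[w,w']$ there are
$R_v,T_v\in\Z[z]$ of degree at most $2G_v^{\Lambda+2}$ with $R_v(0)=1$ and
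$R_vF-T_v=O(z^{G_v^{\Lambda+3}})$. Then
\[
R_wF-T_w=O(z^{G_{w'}^{\Lambda+3}}).
\]
\end{lemma}

\begin{proof}
For $w\le v<w'$, the polynomial
\[
R_vT_{v+1}-R_{v+1}T_v=R_{v+1}(R_vF-T_v)-R_v(R_{v+1}F-T_{v+1})
\]
is $O(z^{G_v^{\Lambda+3}})$. Its degree is at most
$2(1+m^{\Lambda+2})G_v^{\Lambda+2}<G_v^{\Lambda+3}$, so it is zero. Hence
$T_w/R_w=T_{w'}/R_{w'}$. Since $R_{w'}(0)=1$, this power series differs from $F$
by $O(z^{G_{w'}^{\Lambda+3}})$.
\end{proof}

\section{Proof of Proposition~\ref{Proposition:General}}\label{Section:Proof}

Let $c$ be as in $(\mathrm{L}_D)$. We write $G=G_w$ and set
\[
\Lambda=21D+2c+6,\qquad\ell=G^{16D+2c+4},\qquad
L=G^\Lambda=G^{5D+2}\ell,\qquad N=G^{\Lambda+4}.
\]
Let $B$ have degree $D$ and satisfy \eqref{eq:hypothesis}. In this section $w$ is
always assumed to be sufficiently large. The threshold for $w$ and all implied
constants may depend on $\beta,m,a_1,\ldots,a_r,D,c$. They do not depend on $B$,
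and the implied constants do not depend on $w$.

For $s\in\cS_m$, define
\[
q(s)=m\prod_{p\mid m}p^{\,w\lceil v_p(s)/w\rceil}.
\]
Then $q(s)\in\cS_m$, $ms\mid q(s)$, and $q(s)\le Gs$. If $s\le L$, then
$v_p(s)/w\le2\Lambda\log_2m$. Hence each of the sets
\[
\cQ_0=\{q(s)\colon s\in\cS_m,\ s\le\ell\},\qquad
\cQ_1=\{q(s)\colon s\in\cS_m,\ \ell<s\le L\}
\]
has at most $M$ elements, where $M\in\N$ is independent of $w$. Put
$Q_i(z)=\prod_{q\in\cQ_i}(1-z^q)$ for $i=0,1$. The absolute values of the
coefficients of $Q_i$ have sum at most $2^M$, and
\begin{equation}\label{eq:Q}
\deg Q_0\le MG\ell,\qquad\deg Q_1\le MGL,\qquad0<Q_i(1/\beta)\le1.
\end{equation}

Let $f_{j,s}(z)=\sum_{[n]_m=s}a_j(n)z^n$. By \eqref{T2} and \eqref{eq:samepart},
the coefficients of $z,z^2,\ldots$ in $f_{j,s}$ have period $ms$. Therefore
\begin{equation}\label{eq:kill}
(1-z^{q(s)})f_{j,s}(z)=\sum_{n\le q(s),\ [n]_m=s}a_j(n)z^n.
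\end{equation}
We split $f_j=g_j+h_j$, where
\[
g_j=\sum_{s\le\ell}f_{j,s},\qquad h_j=\sum_{s>\ell}f_{j,s},
\]
and write $g=(g_1,\ldots,g_r)$ and $h=(h_1,\ldots,h_r)$. By \eqref{eq:kill},
\begin{equation}\label{eq:low}
Q_0g_j\in\Z[z],\qquad\deg(Q_0g_j)\le\deg Q_0.
\end{equation}
Put $\bet=(\eta_1,\ldots,\eta_r)=g(1/\beta)$. By \eqref{T1},
\begin{equation}\label{eq:eta}
|\eta_j|\ll1,\qquad
|\xi_j-\eta_j|\le\sum_{n>\ell}|a_j(n)|\beta^{-n}\le\beta^{-\ell/2}.
\end{equation}

Now define polynomials $C_k\in\Z[X]$ by
\begin{equation}\label{eq:Ck}
Q_1(z)^D\,B(X+h(z))=\sum_{k\ge0}C_k(X)z^k.
\end{equation}
For a multi-index $\kappa$, let $B_\kappa=\partial^\kappa B/\kappa!$. This
polynomial has integer coefficients, degree at most $D-|\kappa|$, and height
$\ll H(B)$. Let $c_\kappa(k)$ be the coefficient of $z^k$ in $Q_1^Dh^\kappa$.
Taylor's formula gives
\begin{equation}\label{eq:Taylor}
C_k=\sum_{|\kappa|\le D}c_\kappa(k)B_\kappa.
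\end{equation}
By \eqref{T1}, we have $c_\kappa(k)\ll(k+1)^{O(1)}$, and so
$H(C_k)\ll e^G(k+1)^{O(1)}$ for all $k\ge0$. Since $N$ is a fixed power of $G$,
it follows that
\begin{equation}\label{eq:tail}
H(C_n)\le e^{2G},\qquad
\biggl|\sum_{k\ge n}C_k(\bet)\beta^{-k}\biggr|\le e^{2G}\beta^{-n}
\qquad(0\le n\le N).
\end{equation}
Substituting $X=\bet$ and $z=1/\beta$ in \eqref{eq:Ck}, we obtain
\begin{equation}\label{eq:total}
\biggl|\sum_{k\ge0}C_k(\bet)\beta^{-k}\biggr|
=Q_1(1/\beta)^D|B(\bxi)|\le\beta^{-N}.
\end{equation}

\begin{lemma}\label{Lemma:Support}
The set $E=\{0\le k\le N\colon C_k\ne0\}$ has at most $G^{5D}$ elements. Any two
distinct elements of $E$ differ by at least $G^{c+1}$.
\end{lemma}

\begin{proof}
Every exponent occurring in $Q_1$ is the sum $\sigma$ of a possibly empty subset
of $\cQ_1$. We claim that every exponent up to $N$ occurring in $Q_1h_j$ has the
form
\begin{equation}\label{eq:shape}
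\sigma+us,\qquad1\le u\le G^4,\quad s\in\cS_m,\quad\ell<s\le N,
\end{equation}
with $\sigma$ as above and $u\in\N$. It suffices to consider $Q_1f_{j,s}$ for each
$s>\ell$. If $s\le L$, then $1-z^{q(s)}$ is one of the factors of $Q_1$, and
\eqref{eq:kill} gives the claim with $u\le q(s)/s\le G$. If $s>L$, then the
exponents up to $N$ in $f_{j,s}$ are multiples $us$ with $u\le N/L=G^4$. This
proves the claim.

Since $Q_1^Dh^\kappa=Q_1^{D-|\kappa|}\prod_j(Q_1h_j)^{\kappa_j}$, formula
\eqref{eq:Taylor} shows that each $k\in E$ is a sum of $D$ numbers, each of the
form $\sigma$ or \eqref{eq:shape}. There are $(\log N)^{O(1)}$ elements of
$\cS_m$ up to $N$. Therefore
\[
\#E\le\bigl(2^M(1+G^4(\log N)^{O(1)})\bigr)^D\le G^{5D}.
\]

Let $k,k'\in E$ be distinct. All elements of $\cQ_1$ lie in $\cS_m$ and exceed
$\ell$. So $k-k'$ is a sum of at most $2D(M+1)$ integers $x_i$ with $|x_i|>\ell$.
At most $2D$ of them have the form $\pm us$ from \eqref{eq:shape}, and the others
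lie in $\pm\cQ_1$. Hence
\[
\prod_i\frac{|x_i|}{[x_i]_m}\le G^{8D}.
\]
Delete a maximal set of terms with sum zero. The remaining sum is non-empty,
because $k\ne k'$, and none of its non-empty subsums is zero. The bound on the
number of terms is independent of $w$. Thus Theorem~\ref{Theorem:Evertse} with
$\epsilon=1/2$ yields
\[
|k-k'|\gg\ell^{1/2}G^{-8D}=G^{c+2}.
\]
For large $w$ this gives $|k-k'|\ge G^{c+1}$.
\end{proof}

\begin{lemma}\label{Lemma:Gap}
There is an integer $n_0$ with $D\deg Q_1<n_0\le G^{\Lambda+2}$ such that
\[
\sum_{k\le n_0}C_k(\bet)\beta^{-k}=0.
\]
\end{lemma}

\begin{proof}
Put $\Delta=DMG\ell$. By Lemma~\ref{Lemma:Support}, at most
$(2\Delta+1)G^{5D}\le G^\Lambda$ integers lie within distance $\Delta$ of $E$.
Choose an integer $n_0\in(G^{\Lambda+2}/2,G^{\Lambda+2}]$ that is not one of
them. Then $n_0>D\deg Q_1$ by \eqref{eq:Q}. Since $n_0+\Delta\le N$, we also have
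\begin{equation}\label{eq:gap}
C_k=0\qquad(|k-n_0|\le\Delta).
\end{equation}

Each series $Q_0^DC_k(g)$ is a form of degree $D$ with integer coefficients in
$Q_0,Q_0g_1,\ldots,Q_0g_r$. By \eqref{eq:Q} and \eqref{eq:low}, it is a
polynomial in $z$ of degree at most $\Delta$. Hence \eqref{eq:gap} shows that
\[
U(z)=Q_0(z)^D\sum_{k\le n_0}C_k(g(z))z^k
\]
belongs to $\Z[z]$ and has degree at most $n_0$. Only the coefficients of the
$g_j$ up to $z^{n_0}$ are needed to compute $U$. By \eqref{T1} and
\eqref{eq:tail}, the absolute values of the coefficients of $U$ therefore have
sum $\ll e^{2G}N^{O(1)}$, which is at most $e^{3G}$.

On the other hand, \eqref{eq:Q}, \eqref{eq:tail}, \eqref{eq:total}, and
\eqref{eq:gap} give
\[
|U(1/\beta)|\le\beta^{-N}+e^{2G}\beta^{-n_0-\Delta}
\le2e^{2G}\beta^{-\Delta}\beta^{-n_0}.
\]
As $\Delta\ge G^2$, this is smaller than $e^{3G(1-\delta)}\beta^{-n_0}$.
Lemma~\ref{Lemma:Norm} now gives $U(1/\beta)=0$. Since $Q_0(1/\beta)\ne0$, the
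lemma follows.
\end{proof}

\begin{lemma}\label{Lemma:Vanishing}
With $n_0$ as in Lemma~\ref{Lemma:Gap}, we have $C_k=0$ for all
$n_0<k\le G^{\Lambda+3}$.
\end{lemma}

\begin{proof}
Suppose not, and let $k$ be the least integer in this range with $C_k\ne0$. Since
$k>D\deg Q_1$, the term $\kappa=0$ in \eqref{eq:Taylor} vanishes. Thus
$\deg C_k<D$. By \eqref{eq:tail} and $(\mathrm{L}_D)$,
\begin{equation}\label{eq:lower}
|C_k(\bxi)|\ge\exp(-(2G)^c).
\end{equation}

By Lemma~\ref{Lemma:Gap} and the choice of $k$, the terms of index less than $k$
in \eqref{eq:total} have sum zero. We have $k+G^{c+1}\le N$, and
Lemma~\ref{Lemma:Support} gives $C_{k'}=0$ for $k<k'<k+G^{c+1}$. Hence
\eqref{eq:tail} and \eqref{eq:total} imply
\[
|C_k(\bet)|\le\beta^{k-N}+e^{2G}\beta^{-G^{c+1}}
\le2e^{2G}\beta^{-G^{c+1}}.
\]
By \eqref{eq:eta} and \eqref{eq:tail}, we also have
$C_k(\bxi)-C_k(\bet)\ll e^{2G}\beta^{-\ell/2}$. Since $\ell/2\ge G^{c+1}$, we
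obtain
\[
C_k(\bxi)\ll e^{2G}\beta^{-G^{c+1}}.
\]
For large $w$ this contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Proposition:General}]
Let $n_0<k\le G^{\Lambda+3}$. The term $\kappa=0$ in \eqref{eq:Taylor} vanishes,
and the terms with $|\kappa|\ge2$ have degree at most $D-2$. So the homogeneous
part of $C_k$ of degree $D-1$ is
\[
\sum_{j=1}^r c_j(k)\,\frac{\partial B^*}{\partial X_j},
\]
where $c_j(k)$ is the coefficient of $z^k$ in $Q_1^Dh_j$. By
Lemma~\ref{Lemma:Vanishing}, this polynomial is zero. Taking the coefficient of
the monomial that defines $\lambda(B)$, we get $\sum_j\lambda_j(B)c_j(k)=0$.

Put $g_B=\sum_j\lambda_j(B)g_j$ and $h_B=\sum_j\lambda_j(B)h_j$. We have just
shown that
\[
Q_1^Dh_B=W+O(z^{G^{\Lambda+3}})
\]
for some $W\in\Z[z]$ of degree at most $n_0$. Define
\[
R_w=Q_0Q_1^D,\qquad T_w=Q_1^D\cdot Q_0g_B+Q_0W.
\]
By \eqref{eq:Q} and \eqref{eq:low}, both are polynomials of degree at most
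$n_0+MG\ell\le2G^{\Lambda+2}$. This gives \eqref{G:i} and \eqref{G:ii}. Since
$f_B=g_B+h_B$, we also have \eqref{G:iii}.
\end{proof}

\section{Proofs of Theorems~\ref{Theorem:Transcendence} and
\ref{Theorem:Independence}}\label{Section:Final}

When applying Proposition~\ref{Proposition:General}, we increase $w_0$ so that
$G_{w_0}>2(1+m^{\Lambda+2})$, as Lemma~\ref{Lemma:Chain} requires.

\begin{proof}[Proof of Theorem~\ref{Theorem:Transcendence}]
Take $r=1$ and $a_1=a$. Suppose that $\xi_1$ is algebraic of degree $D$, with
minimal polynomial $B\in\Z[X_1]$. Liouville's inequality gives
$|B'(\xi_1)|\gg H(B')^{1-D}$ for every non-zero $B'\in\Z[X_1]$ of degree less
than $D$. Hence $(\mathrm{L}_D)$ holds.

Since $B(\xi_1)=0$, condition \eqref{eq:hypothesis} holds as soon as
$G_w\ge\log H(B)$. Fix such a $w\ge w_0$. Apply
Proposition~\ref{Proposition:General} at $w,w+1,w+2,\ldots$, and let $w'\to\infty$
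in Lemma~\ref{Lemma:Chain}. We obtain $R_wf_B=T_w$. Here $f_B$ is a non-zero
integer multiple of $f_1$. By Lemma~\ref{Lemma:Periodic}, the sequence $a$ is
periodic, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Independence}]
It suffices to prove $(\mathrm{L}_D)$ for every $D\in\N$. We argue by induction,
the case $D=1$ being trivial. Assume $(\mathrm{L}_D)$, and let $\Lambda$ and
$w_0$ be as in Proposition~\ref{Proposition:General}. Let $y\ge2$, and let
$B\in\Z[X]$ have degree $D$ and $\log H(B)\le y$. The constants below do not
depend on $y$ or $B$.

Let $w\ge w_0$ be the least integer with $G_w\ge y$. Let $t$ be the least integer
with $2^{t-1}\ge2G_w^{\Lambda+2}$, and put $w'=Jt$. Then $w\le t\le w'\ll w$ and
$G_w\ll y$. By increasing $w_0$ at the outset, we may assume that \eqref{T3}
applies to $t$. Since $y\ge2$, we have
\begin{equation}\label{eq:size}
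G_{w'}^{\Lambda+4}\log\beta\le y^{c'}
\end{equation}
for a constant $c'\in\N$.

Suppose that $|B(\bxi)|\le\beta^{-G_{w'}^{\Lambda+4}}$. Then
\eqref{eq:hypothesis} holds with $w$ replaced by any integer in $[w,w']$.
Proposition~\ref{Proposition:General} and Lemma~\ref{Lemma:Chain} give
\[
R_wf_B-T_w=O(z^{G_{w'}^{\Lambda+3}}),
\]
where $R_w(0)=1$ and both polynomials have degree at most
$2G_w^{\Lambda+2}\le2^{t-1}$. The coefficient sequence
$\sum_j\lambda_j(B)a_j$ of $f_B$ is $m$-admissible, and
$G_{w'}^{\Lambda+3}>m^{Jt}$. By Lemma~\ref{Lemma:Constant}, this sequence is
constant on the multiples of $m^t$ up to $m^{Jt}$. Since $\lambda(B)\ne0$, this
contradicts \eqref{T3}.

Therefore $|B(\bxi)|>\exp(-y^{c'})$ by \eqref{eq:size}. Together with
$(\mathrm{L}_D)$, this proves $(\mathrm{L}_{D+1})$.
\end{proof}

\begin{remark}
The constant $\gamma$ in Theorem~\ref{Theorem:Evertse} is ineffective. The proof
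therefore does not give an effective value of the constant $c$ in
Theorem~\ref{Theorem:Independence}.
\end{remark}

\begin{thebibliography}{BBCP04}

\bibitem[AB07]{AB}
B.~Adamczewski and Y.~Bugeaud, \emph{On the complexity of algebraic numbers I.
Expansions in integer bases}, Ann. of Math. (2) \textbf{165} (2007), 547--565.

\bibitem[AF]{AF}
B.~Adamczewski and C.~Faverjon, \emph{Mahler's method in several variables and
finite automata}, Ann. of Math. (2), to appear.

\bibitem[BBCP04]{BBCP}
D.~H.~Bailey, J.~M.~Borwein, R.~E.~Crandall, and C.~Pomerance, \emph{On the
binary expansions of algebraic numbers}, J. Th\'eor. Nombres Bordeaux
\textbf{16} (2004), 487--518.

\bibitem[BBC12]{BBC}
J.~P.~Bell, N.~Bruin, and M.~Coons, \emph{Transcendence of generating functions
whose coefficients are multiplicative}, Trans. Amer. Math. Soc. \textbf{364}
(2012), 933--959.

\bibitem[BCC10]{BCC}
P.~Borwein, S.~K.~K.~Choi, and M.~Coons, \emph{Completely multiplicative
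functions taking values in $\{-1,1\}$}, Trans. Amer. Math. Soc. \textbf{362}
(2010), 6279--6291.

\bibitem[BC08]{BC08}
P.~Borwein and M.~Coons, \emph{Transcendence of the Gaussian Liouville number and
relatives}, preprint (2008), arXiv:0806.1694.

\bibitem[BC09]{BC09}
P.~Borwein and M.~Coons, \emph{Transcendence of power series for some number
theoretic functions}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1303--1305.

\bibitem[Coo10]{Coons}
M.~Coons, \emph{(Non)automaticity of number theoretic functions}, J. Th\'eor.
Nombres Bordeaux \textbf{22} (2010), 339--352. Numbering as in arXiv:0810.3709.

\bibitem[Erd57]{Erdos}
P.~Erd\H{o}s, \emph{On the irrationality of certain series}, Indag. Math.
\textbf{19} (1957), 212--219.

\bibitem[EG80]{EG}
P.~Erd\H{o}s and R.~L.~Graham, \emph{Old and new problems and results in
combinatorial number theory}, Monographies de L'Enseignement Math\'ematique,
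vol.~28, Geneva, 1980.

\bibitem[Eve84]{Evertse}
J.-H.~Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio
Math. \textbf{53} (1984), 225--244.

\bibitem[Kan17]{Kaneko}
H.~Kaneko, \emph{Algebraic independence of the values of power series with
unbounded coefficients}, Ark. Mat. \textbf{55} (2017), 61--87.

\bibitem[KOT26]{KOT}
H.~Kaneko, S.~Oshima, and T.~Tsurumaki, \emph{An extension of algebraic
independence of special values for non-lacunary power series}, preprint (2026),
arXiv:2609.15590.

\bibitem[Kni91]{Knight}
M.~J.~Knight, \emph{An ``oceans of zeros'' proof that a certain non-Liouville
number is transcendental}, Amer. Math. Monthly \textbf{98} (1991), 947--949.

\bibitem[KLM22]{KLM}
J.~Konieczny, M.~Lema\'nczyk, and C.~M\"ullner, \emph{Multiplicative automatic
sequences}, Math. Z. \textbf{300} (2022), 1297--1318.

\bibitem[Mah29]{Mahler}
K.~Mahler, \emph{Arithmetische Eigenschaften der L\"osungen einer Klasse von
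Funktionalgleichungen}, Math. Ann. \textbf{101} (1929), 342--366.

\bibitem[Nis94]{Nishioka}
Ku.~Nishioka, \emph{Algebraic independence by Mahler's method and $S$-unit
equations}, Compositio Math. \textbf{92} (1994), 87--110.

\end{thebibliography}
\end{document}
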